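\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\univ}{\mathcal{X}}
\newcommand{\db}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Share}{\mathrm{Share}}
\newcommand{\score}{\mathrm{score}}

\title{\bf Adaptive Queries and Private Data Release\\ in Constant VC Dimension}
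\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many counting queries a differentially private mechanism can answer
interactively when the queries come from a class of constant VC dimension and
the data universe is unrestricted. Mechanisms built from iterative database
constructions answer exponentially many adaptively chosen queries, but they pay
for the size of the universe. When the queries are known in advance, a bound on
the VC dimension removes this cost. We show that against an adaptive analyst it
does not, for any mechanism.

We construct a class of Boolean queries of VC dimension at most five on which
$\tilde O(n^9)$ adaptively chosen queries defeat every
$(1,\frac{1}{10n})$-differentially private mechanism holding $n$ records. The
bound is unconditional and covers every error below $1/2$. It holds even if the
mechanism has to be right only when all $n$ records agree.

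On the same class, a private mechanism can answer $2^{\Omega(n^{1/3})}$ queries
that arrive one at a time but were fixed beforehand. The online and adaptive
models of query release are therefore exponentially separated for counting
queries. Bun, Steinke, and Ullman had proved such a separation for search
queries.
\end{abstract}

\section{Introduction}

Suppose a hospital holds $n$ patient records and lets an analyst ask what
fraction of the patients satisfy a given condition. She looks at each answer
before she decides what to ask next. The hospital would like to answer a large
number $k$ of her questions while guaranteeing \emph{differential
privacy}~\cite{DMNS06}. Adding independent noise to each answer works when $n$ is
about $\sqrt{k}$~\cite{DRV10}. To do much better, a mechanism has to exploit
relations among the queries.

The standard way of doing so is to learn the database from the queries as they
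arrive~\cite{RR10,HR10}. Gupta, Roth, and Ullman~\cite{GRU12} captured this method
in the notion of an \emph{iterative database construction} (IDC). They showed
that an IDC making at most $B$ updates can answer $k$ adaptive queries from about
$\sqrt{B}\log k$ records. With multiplicative weights, $B=O(\log|\univ|)$ at
constant accuracy, where $\univ$ is the universe of possible records. The
dependence on $k$ is then only logarithmic, but the guarantee is empty when the
universe is very large or infinite.

For arbitrary queries some dependence on the universe is
necessary~\cite{BUV14}. There are good reasons to expect it to disappear when the
queries come from a class of small \emph{VC dimension}. Without privacy, a sample
whose size depends only on the VC dimension answers all queries in the class at
once, so adaptivity is harmless. With privacy, any $k$ queries from a class of
constant VC dimension divide the universe into $k^{O(1)}$ cells. If the queries
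are known in advance, we can run an IDC on these cells, and $O(\log^{3/2}k)$
records suffice whatever the universe is. Finally, for thresholds on the real
line, $\mathrm{polylog}(k)$ records suffice even for adaptive
queries~\cite{BSU17}.

This paper shows that the expectation is false. There is a class of VC dimension
at most five for which $k$ adaptive queries require $k^{\Omega(1)}$ records. The
cause is adaptivity itself: if the queries arrive one at a time but do not depend
on earlier answers, $\mathrm{polylog}(k)$ records are enough.
Table~\ref{tab:results} compares the three models.

\begin{table}[t]
\centering
{\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|r|c|c|c|}
\hline
 & Arbitrary Queries & \multicolumn{2}{c|}{Constant VC Dimension}\\ \cline{3-4}
 & \cite{DRV10,BUV14} & Previous Bounds & This Paper\\ \hline
Known in advance & $\tilde\Theta(\sqrt k)$ & $O(\log^{3/2}k)$ \cite{HR10,GRU12} & \\ \hline
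Online & $\tilde\Theta(\sqrt k)$ & $\mathrm{polylog}(k)$ for prediction \cite{Yan26}
  & $O(\log^3k)$, following \cite{Yan26}\\ \hline
Adaptive & $\tilde\Theta(\sqrt k)$ & $\mathrm{polylog}(k)$ for thresholds \cite{BSU17}
  & $\tilde\Omega(k^{1/9})$ for some class\\ \hline
\end{tabular}}
\caption{Number of records needed to answer $k$ counting queries over an
unrestricted universe. Accuracy, confidence and $\eps$ are constant, and factors
polylogarithmic in $1/\delta$ are omitted. Prediction is a related task, discussed
in Section~\ref{sec:related}.}
\label{tab:results}
\end{table}

\subsection{Our Results and Techniques}

Say that a mechanism \emph{respects unanimity} if, with probability at least
$1/2$, it answers correctly every query on which all of its records agree. Its
other answers may be arbitrary. Our main result rules out even this weak
guarantee.

\begin{theorem}\label{thm:main}
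There are a countable universe $\univ^*$, a class $\cQ^*$ of counting queries on
$\univ^*$ of VC dimension at most $5$, and a constant $C$ such that the following
holds for every $n\ge2$. No $(1,\frac1{10n})$-differentially private mechanism on
databases of size $n$ respects unanimity for $k\ge Cn^9\log^4n$ adaptive queries
from $\cQ^*$. In particular, no such mechanism is $(\alpha,1/2)$-accurate for any
$\alpha<1/2$.
\end{theorem}

Thus no general mechanism, whether or not it comes from an IDC, can work with
$f(d)\cdot k^{o(1)}$ records on classes of VC dimension $d$, for any function
$f$. In Section~\ref{sec:online} we adapt an argument of Yan~\cite{Yan26} to answer
queries that are fixed in advance and revealed online. Together the two results
give the following separation.

\begin{corollary}\label{cor:separation}
Fix constants $\alpha\in(0,1/2)$ and $\beta\in(0,1/2]$, and let $n$ be large. A
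$(1,\frac1{10n})$-differentially private mechanism with $n$ records can be
$(\alpha,\beta)$-accurate for $2^{\Omega(n^{1/3})}$ online queries from $\cQ^*$,
but for only $O(n^9\log^4n)$ adaptive queries from $\cQ^*$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is built around a game on a line. Each record
sits at one of $N$ locations. The analyst picks a cut and asks what fraction of
the records lie to its left. The database determines a sparse set of
\emph{visible} locations, and the mechanism learns only which visible locations
lie on each side of the cut. Its answer has to rise from $0$ to $1$ as the cut
moves from left to right, and it can rise only at a visible location. So whenever
the analyst detects a rise across an interval, she has found an interval that
contains a visible location. She splits that interval in two and continues. If
the mechanism concentrates its rise in one place, she follows it to a great
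depth. If it spreads the rise out, she finds many intervals at a small depth.
Either way she names $R$ such intervals after $\tilde O(R^3)$ queries. A
fingerprinting argument shows that this violates privacy once $R$ is about $n^3$.

To realize the game, we re-encode the line in every round by a fresh random
increasing map. By Ramsey's theorem, the map can be chosen to reveal almost
nothing except order. It is secret-shared so that the database can decode the
visible locations and no others. In any single round the queries are then just
thresholds.

The difficulty is to keep the VC dimension bounded across rounds. If a record's
data for different rounds were unconstrained, $k$ queries could behave
arbitrarily. We therefore let each query carry the shares from all earlier
rounds, and reject any record that is inconsistent with them. This consistency
test must itself have small VC dimension, which we ensure by making what any set
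of records knows equal to what two of them know. At the same time, the locations
that one record can see must remain uncertain given all the other records. We
reconcile these two demands in Section~\ref{sec:chains}. There we show that
\emph{any} random chain of sets can be lifted to a family with the two-generator
property, without the lift revealing anything more about a missing member of the
chain.

We do not determine the best exponent, which lies between $1/9$ and $1/2$. Our
class is designed for the lower bound, and the part of the universe used for
databases of size $n$ has tower-type size. Section~\ref{sec:open} returns to both
points.

\subsection{Related Work}\label{sec:related}

Blum, Ligett, and Roth~\cite{BLR08} showed that all queries in a class of VC
dimension $d$ can be released from about $d\log|\univ|$ records. Interactive
mechanisms for exponentially many queries were given by Roth and
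Roughgarden~\cite{RR10} and Hardt and Rothblum~\cite{HR10}, and were unified and
sharpened in~\cite{GRU12}. Nikolov, Tang, and Ullman~\cite{NTU26} study online
query release over finite universes by means of matrix factorization.

The closest work on our question is that of Bun, Steinke, and
Ullman~\cite{BSU17}, who distinguished the three models of
Table~\ref{tab:results}. They separated queries known in advance from online
queries using counting queries. Their separation of online from adaptive queries
uses search queries, and does not cover counting queries. Bun, Gaboardi, and
Wagaman~\cite{BGW26} separate oblivious from adaptive privacy under continual
observation, where it is the data that arrive over time.

Yan~\cite{Yan26} studied private prediction, in which a mechanism labels a stream
of points and accuracy is measured on a fixed distribution. He obtained a
polylogarithmic dependence on the number of queries for every VC class against
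oblivious adversaries, and for halfspaces against adaptive ones. The idea behind
Section~\ref{sec:online} is his: settle a disputed query at random, and count the
labelings of the query sequence that survive. We include that section to make
Corollary~\ref{cor:separation} self-contained.

Lower bounds at constant VC dimension were known for mechanisms that must output
a complete hypothesis or synopsis~\cite{BNSV15,ALMM19,ST26}. They do not apply to
a mechanism that answers only $k$ queries, as the example of thresholds shows.
Our construction nevertheless owes a great deal to Stemmer and
Tsfadia~\cite{ST26}. From them we take the iterated power complex, its
two-generator property, and the device of giving a record the secrets of all
faces that do not contain its own. The labeling of the complex in
Lemma~\ref{lem:faces}, the game on the line, and the adaptive attack are, to our
knowledge, new.

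Several other ingredients are classical. The counting argument in
Lemma~\ref{lem:naming} is that of the Boneh--Shaw code~\cite{BS98}, and
fingerprinting codes were connected to privacy lower bounds in~\cite{BUV14}.
Locating a rise along a line of hybrids is linear traitor tracing~\cite{BSW06}.
Tracing a mechanism adaptively through encrypted queries is the method of Hardt
and Ullman~\cite{HU14} and Steinke and Ullman~\cite{SU15}, whose queries have
large VC dimension. Our encoding is an information-theoretic form of
order-preserving encryption~\cite{BCLO09}, obtained by a Ramsey argument in the
spirit of~\cite{ALMM19}. We share it using the scheme of Ito, Saito, and
Nishizeki~\cite{ISN87}.

\section{Preliminaries}

A database is a tuple $\db=(x_1,\dots,x_n)\in\univ^n$, and two databases are
\emph{adjacent} if they differ in one entry. A \emph{counting query} is a
predicate $Q:\univ\to\{0,1\}$, with value $Q(\db)=\frac1n\sum_iQ(x_i)$. All
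universes and query classes in this paper are countable. For a tuple $F$, we write
$F_{-j}$ for the tuple with its $j$th entry removed.

An \emph{interactive mechanism} $\cM$ holds a database. In round $t=1,\dots,k$ it
receives a query $Q_t\in\cQ$ and returns an answer $a_t\in[0,1]$. An
\emph{analyst} is a strategy that chooses each query as a function of the earlier
answers. We place no limit on the running time of either party, and we regard the
mechanism's coins as drawn before the interaction starts.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A randomized algorithm $\cA$ on $n$-tuples is
\emph{$(\eps,\delta)$-differentially private} if
\[
\Pr[\cA(\db)\in S]\le e^{\eps}\Pr[\cA(\db')\in S]+\delta
\]
for all adjacent $\db,\db'$ and all events $S$. An interactive mechanism is
$(\eps,\delta)$-differentially private if, for every analyst, this holds for the
algorithm that outputs the transcript of the interaction.
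\end{definition}

\begin{definition}[Accuracy]
A mechanism is \emph{$(\alpha,\beta)$-accurate for $k$ adaptive queries} if, for
every database and every analyst, with probability at least $1-\beta$ we have
$|a_t-Q_t(\db)|\le\alpha$ for all $t\le k$. It is \emph{$(\alpha,\beta)$-accurate
for $k$ online queries} if this holds for every analyst who asks a fixed sequence
of queries. It \emph{respects unanimity for $k$ adaptive queries} if, for every
database and every analyst, with probability at least $1/2$ we have
$a_t=Q_t(\db)$ for all $t\le k$ such that $Q_t(\db)\in\{0,1\}$.
\end{definition}

If $\alpha<1/2$, rounding the answers of an $(\alpha,1/2)$-accurate mechanism
gives one that respects unanimity. Note that we require privacy against adaptive
analysts in both models.

The \emph{VC dimension} of $\cQ$ is the largest size of a set of records on which
$\cQ$ realizes every labeling. We need the following facts about it only in
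Section~\ref{sec:online}.

\begin{theorem}[\cite{Sau72,Ass83,LLS01}]\label{thm:vc}
Let $\cQ$ have VC dimension $d\ge1$, and let $d^*=2^{d+1}-1$.
\begin{enumerate}
\item For any $Q_1,\dots,Q_k\in\cQ$, the vector $(Q_1(x),\dots,Q_k(x))$ takes at
most $(k+1)^{d^*}$ values as $x$ ranges over $\univ$.
\item For every $\alpha\in(0,1)$ there is an $m=O(d/\alpha^2)$ such that every
database $\db$ has some $h\in\univ^m$ with $|Q(h)-Q(\db)|\le\alpha/2$ for all
$Q\in\cQ$.
\end{enumerate}
\end{theorem}

We also use two standard inequalities. By the Chernoff bound, a binomial variable
with mean $\mu$ is less than $\mu-\sqrt{2\mu\rho}$ with probability at most
$e^{-\rho}$. By Ville's inequality, a nonnegative supermartingale that starts at
$1$ ever reaches $y$ with probability at most $1/y$.

\section{Hidden Chains of Faces}\label{sec:chains}

In this section we build the set system that will govern what each record knows.
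We then identify a task on this system that no private algorithm can perform.

\begin{lemma}\label{lem:faces}
For every finite set $U$ and every $n\ge1$ there are a finite family $\cF$ of
nonempty sets, called \emph{faces}, and a labeling $\lambda:\cF\to2^U$ with the
following properties.
\begin{enumerate}
\item \emph{(Monotonicity)} If $F\subseteq G$, then
$\lambda(F)\subseteq\lambda(G)$.
\item \emph{(Two generators)} For any faces $F_1,\dots,F_r$ there are $i,j\in[r]$
such that every face containing $F_i\cup F_j$ contains all of $F_1,\dots,F_r$.
\item \emph{(Hiding)} For every random chain
$Z_1\subseteq\dots\subseteq Z_n\subseteq U$ there is a jointly distributed chain
of faces $F_1\subseteq\dots\subseteq F_n$ such that, for every $j$, we have
$\lambda(F_j)=Z_j$, and $Z_j$ is independent of $F_{-j}$ given $Z_{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define sets $X_{n+1},X_n,\dots,X_1$ in turn, each with a family $\cF_j$ of
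subsets. Let $X_{n+1}=\{*\}$ and $\cF_{n+1}=\{\emptyset,X_{n+1}\}$. Let $X_j$ be
the set of all \emph{words} $w:X_{j+1}\to2^U$. For $S\subseteq X_{j+1}$ and
$w\in X_j$, write
\[
C(S,w)=\{w'\in X_j:\ w'(x)=w(x)\text{ for all }x\notin S\},
\]
and let $\cF_j=\{\emptyset\}\cup\{C(S,w):S\in\cF_{j+1},\,w\in X_j\}$. The faces
are $\cF=\cF_1\setminus\{\emptyset\}$. This is the iterated power complex
of~\cite{ST26}, over the alphabet $2^U$.

We label words recursively by
\[
\lambda(*)=U,\qquad
\lambda(w)=\bigoplus_{x\in X_{j+1}}\bigl(w(x)\cap\lambda(x)\bigr)\quad(w\in X_j),
\]
where $\oplus$ is symmetric difference. The label of a set of words is the union
of their labels, so Property~1 is immediate. Moreover,
\begin{equation}\label{eq:label}
\lambda(C(S,w))=\lambda(w)\cup\lambda(S).
\end{equation}
Indeed, changing letters of $w$ at positions in $S$ can toggle whether
$u\in\lambda(w)$ if $u\in\lambda(S)$, and cannot otherwise.

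\medskip\noindent\emph{Property 2.} We follow~\cite[Lemma~2.1]{ST26}. First, among
any three members of $\cF_j$, some two have the same intersection as all three.
This is clear for $j=n+1$, and whenever two of the members are disjoint.
Otherwise any two of them prescribe the same letters at the positions that both
fix. The three then share a word $w$, and have the form
$C(S_1,w),C(S_2,w),C(S_3,w)$ with $S_1,S_2,S_3\in\cF_{j+1}$. Since
$C(S,w)\cap C(S',w)=C(S\cap S',w)$, the statement follows by induction.

Now take a minimal $J\subseteq[r]$ such that every face containing
$\bigcup_{i\in J}F_i$ contains all of $F_1,\dots,F_r$. By minimality, for each
$i\in J$ some face $G_i$ contains $F_{i'}$ for all $i'\in J\setminus\{i\}$ but
does not contain $F_i$. Suppose $|J|\ge3$, and consider three of these faces. For
each of them, an element of $F_i\setminus G_i$ lies in the other two. So no two
have the same intersection as all three, a contradiction.

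\medskip\noindent\emph{Property 3.} Put $Z_{n+1}=U$ and $w_{n+1}=*$. Given the
chain $Z$, choose $w_1,\dots,w_n$ independently, with $w_j$ uniform among the
words of $X_j$ that have label $Z_j$. Such words exist by downward induction:
write $Z_j$ at a position with label $Z_{j+1}$, and $\emptyset$ elsewhere. Define
\[
F_i^i=\{w_i\}=C(\emptyset,w_i),\qquad F_i^j=C(F_i^{j+1},w_j)\quad(j<i),\qquad
F_i=F_i^1 .
\]
Always $w_j\in F_i^j$. Hence $F_i^i\subseteq F_{i+1}^i$, and so
$F_i\subseteq F_{i+1}$. By~\eqref{eq:label},
$\lambda(F_i)=Z_1\cup\dots\cup Z_i=Z_i$.

Fix $j$, and let $\bar w_j$ be $w_j$ with the letter at position $w_{j+1}$ erased.
For $i<j$, the face $F_i$ does not depend on $w_j$. For $i>j$, it depends on $w_j$
only through $\bar w_j$, because $w_{j+1}\in F_i^{j+1}$. So $F_{-j}$ is a function
of $(w_{-j},\bar w_j)$, and it suffices to show that the law of this pair given $Z$
does not depend on $Z_j$.

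This is clear for $w_{-j}$. Given $w_{-j}$, consider a word with position
$w_{j+1}$ erased, and let $Y$ be the contribution of the other positions to its
label. The word can be completed to one with label $Z_j$ exactly when
$Y\oplus Z_j\subseteq Z_{j+1}$. Since $Z_j\subseteq Z_{j+1}$, this says
$Y\subseteq Z_{j+1}$. The number of completions is then
$2^{|U\setminus Z_{j+1}|}$. Thus $\bar w_j$ is uniform on a set that does not
depend on $Z_j$.
\end{proof}

We apply the lemma to one particular chain.

\begin{definition}[The Hard Chain]\label{def:chain}
Give each $u\in U$ an independent \emph{birth time} $b(u)$, equal to $1$ with
probability $9/10$ and to each of $2,\dots,n+1$ with probability $\frac1{10n}$. Let
$Z_j=\{u:b(u)\le j\}$ for $0\le j\le n+1$. The \emph{hard chain} is the chain of
faces $F=(F_1,\dots,F_n)$ that Lemma~\ref{lem:faces} assigns to $Z_1,\dots,Z_n$.
\end{definition}

A private algorithm cannot list many elements of $U$ while avoiding all those
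born at time $n+1$. The reason is that it can hardly tell consecutive birth times
apart.

\begin{lemma}\label{lem:naming}
Let $n\ge2$, $\rho=\ln(30n)$ and $R=\lceil80\rho n^3\rceil$. Let
$\cA:\cF^n\to2^U$ be $(1,\frac1{10n})$-differentially private, let $F$ be the hard
chain, and let $W=\cA(F)$. Then
\[
\Pr\bigl[\,W\subseteq Z_n\text{ and }|W|\ge R\,\bigr]<1/5 .
\]
\end{lemma}

\begin{proof}
Let $N_j=|\{u\in W:b(u)=j\}|$. Put $p_1=\frac1{9n+1}$ and $p_j=\frac12$ for
$2\le j\le n$, and let $\mu_j=p_j(N_j+N_{j+1})$. We first show that, with
probability greater than $4/5$,
\begin{equation}\label{eq:balance}
N_{j+1}\ge\mu_j-\sqrt{2\rho\mu_j}\qquad\text{for all }j\in[n].
\end{equation}

Fix $j$, and let $W'$ be the output of $\cA$ when $F_j$ is replaced by a fixed
face. Condition on $F_{-j}$ and $W'$. This determines
$Z_{j+1}\setminus Z_{j-1}$, the set of elements born at time $j$ or $j+1$. By the
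hiding property, each of them is independently born at time $j+1$ with
probability $p_j$. By the Chernoff bound, $W'$ violates the $j$th inequality with
probability at most $e^{-\rho}$. Now apply privacy for each fixed $F$, and average
over $F$. It follows that $W$ violates the $j$th inequality with probability at
most $e^{1-\rho}+\frac1{10n}$. The sum over $j$ is $e/30+1/10<1/5$.

Suppose that~\eqref{eq:balance} holds and $W\subseteq Z_n$, so that $N_{n+1}=0$.
From~\eqref{eq:balance} we get $\sqrt{\mu_j}\le\sqrt{N_{j+1}}+\sqrt{2\rho}$. For
$j\ge2$ this gives
\[
N_j=2\mu_j-N_{j+1}\le N_{j+1}+4\sqrt{2\rho N_{j+1}}+4\rho
\le\bigl(\sqrt{N_{j+1}}+\sqrt{8\rho}\bigr)^2 .
\]
Hence $\sqrt{N_j}\le(n-1)\sqrt{8\rho}$ for all $j\ge2$. For $j=1$ it gives
$N_1+N_2=(9n+1)\mu_1\le(9n+1)\cdot8\rho n^2$. Adding the other $n-2$ terms,
$|W|\le(10n-1)\cdot8\rho n^2<R$.
\end{proof}

\section{A Query Class Based on Order-Preserving Encodings}\label{sec:class}

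Fix $n\ge2$. In this section we construct a finite universe $\univ_n$ and a class
$\cQ_n$, and we bound its VC dimension. With $R$ as in Lemma~\ref{lem:naming}, set
\begin{equation}\label{eq:params}
H=R+1,\qquad\Lambda=\lceil\ln(600H)\rceil,\qquad T=20\Lambda H,\qquad
k=100\Lambda H^3 .
\end{equation}
Then $H>2500$ and $k=O(n^9\log^4n)$.

\medskip\noindent\textbf{Locations.}
Take a complete binary tree of depth $R$, and let $U$ be its set of non-root
vertices. Its leaves, numbered $1,\dots,N=2^R$ from left to right, are the
\emph{locations}. The leaves below a vertex $u$ form an interval
$\{l_u+1,\dots,r_u\}$. Apply Lemma~\ref{lem:faces} to $U$ and $n$. A location is
\emph{visible} to a face $F$ if every non-root vertex on its path from the root,
including the leaf itself, lies in $\lambda(F)$. Let $\Vis(F)$ be the set of these
locations, and let $\Vis(\emptyset)=\emptyset$. If $F\subseteq G$, then
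$\Vis(F)\subseteq\Vis(G)$.

\medskip\noindent\textbf{Encodings.}
The next lemma provides random increasing maps that reveal almost nothing except
order. Its proof is in Appendix~\ref{app:ramsey}.

\begin{lemma}\label{lem:ope}
For every finite ordered set $S$ and every $\eta>0$ there are an integer $P$ and a
distribution $\cE$ on strictly increasing maps $e:S\to\{0,\dots,P-1\}$ with the
following property. For all $I,J\subseteq S$ of the same size, the random sets
$e(I)$ and $e(J)$ are within total variation distance $\eta$.
\end{lemma}

We fix $P$ and $\cE$ by applying the lemma with
\[
S=\{\tfrac12,1,\tfrac32,\dots,N,N+\tfrac12\},\qquad\eta=\frac1{100k^2|U|}.
\]
The integers in $S$ are the locations. For $c\in\{0,\dots,N\}$, the point
$c+\frac12$ is \emph{cut $c$}.

\medskip\noindent\textbf{Tables.}
A \emph{table} $s$ has a row for each $G\in\cF\cup\{\emptyset\}$, a column for
each location $\ell$, and entries $s(G,\ell)\in\mathbb{Z}_P$. It assigns to
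location $\ell$ the \emph{position}
\[
\pos_s(\ell)=\sum_{G:\ \ell\notin\Vis(G)}s(G,\ell)\bmod P\ \in\{0,\dots,P-1\}.
\]
The row $\emptyset$ occurs in every such sum. The table is \emph{valid} if
$\pos_s$ is strictly increasing. For $e$ in the support of $\cE$, let $\Share(e)$
be the uniform distribution on tables with $\pos_s(\ell)=e(\ell)$ for all
$\ell\in[N]$.

The rows \emph{known} to a face $F$ are
$K(F)=\{G\in\cF\cup\{\emptyset\}:F\not\subseteq G\}$. We write $s|_F$ for the
restriction of $s$ to these rows. If $F\subseteq F'$, then $K(F)\subseteq K(F')$.

\begin{claim}\label{clm:share}
Let $F$ be a face.
\begin{enumerate}
\item If $\ell\in\Vis(F)$, the sum defining $\pos_s(\ell)$ uses only rows in
$K(F)$.
\item If $s\sim\Share(e)$, the law of $s|_F$ depends only on the restriction of
$e$ to $\Vis(F)$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\ell\in\Vis(F)$ and $\ell\notin\Vis(G)$, then $F\not\subseteq G$. This proves
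the first part. For the second, note that the columns of $s$ are independent, and
the law of column $\ell$ depends only on $e(\ell)$. If $\ell\notin\Vis(F)$, then
row $F$ occurs in the sum for $\ell$ and is not in $K(F)$. So the known entries of
that column are uniform, whatever $e(\ell)$ is.
\end{proof}

\begin{definition}[Records and Queries]
The universe $\univ_n$ consists of a blank record $\bot$ and all tuples
\[
x=(F,\ell,\sigma_1,\dots,\sigma_k),\qquad F\in\cF,\quad\ell\in\Vis(F),\quad
\sigma_t:K(F)\times[N]\to\mathbb{Z}_P .
\]
Let $\pos_t(x)$ be the position of $\ell$ computed from $\sigma_t$, as
Claim~\ref{clm:share} allows.

A query of \emph{level} $t\in[k]$ is given by valid tables $s_1,\dots,s_{t-1}$ and
a threshold $\tau\in\{0,\dots,P-1\}$. The record $x$ \emph{matches} the query if
$\sigma_i=s_i|_F$ for all $i<t$. The query accepts $x$ if $x$ matches it and
$\pos_t(x)<\tau$. It rejects $\bot$. The class $\cQ_n$ consists of all such
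queries.
\end{definition}

\begin{theorem}\label{thm:dimension}
The class $\cQ_n$ has VC dimension at most $5$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_r$ be shattered. None of them is $\bot$, so they have faces
$F_1,\dots,F_r$. For each $v\in[r]$, let $Q^v$ be a query that accepts all of these
records except $x_v$. By the two-generator property there are $i,j$ such that
\begin{equation}\label{eq:rows}
K(F_v)\subseteq K(F_i)\cup K(F_j)\qquad\text{for all }v\in[r].
\end{equation}
Let $I=[r]\setminus\{i,j\}$. We show that $|I|\le3$.

First, at most one $v\in I$ is such that $x_v$ fails to match $Q^v$. For $v\in I$,
let $t_v$ be the first $t$ at which the $t$th partial table of $x_v$ disagrees with
that of $x_i$ or $x_j$ on a common row. Put $t_v=\infty$ if there is none.
By~\eqref{eq:rows}, a query of level $t$ that is matched by $x_i$ and $x_j$ is
matched by $x_v$ exactly when $t\le t_v$. So if $x_v$ fails to match $Q^v$, then
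$t_v<t_{v'}$ for all other $v'\in I$. This can hold for only one $v$.

Second, at most two $v\in I$ are such that $x_v$ matches $Q^v$. For such a $v$, all
$r$ records match $Q^v$. If $t$ is the level of $Q^v$, then $x_v$ has strictly the
largest value of $\pos_t$ among them. Let $t^*$ be the highest level of a query
matched by all $r$ records. At most one $v$ can have $t=t^*$. If $t<t^*$, then the
$t$th partial tables of all the records are restrictions of one valid table. In
that case $\pos_t$ orders the records by location, so $x_v$ has strictly the
largest location. This also holds for at most one $v$.
\end{proof}

\section{An Adaptive Attack}\label{sec:attack}

We now use a mechanism for $\cQ_n$ to perform the task ruled out by
Lemma~\ref{lem:naming}.

The attack grows a set $W\subseteq U$ of \emph{confirmed} vertices, starting from
the empty set. Its \emph{frontier} $\Phi(W)$ consists of the vertices outside $W$
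whose parent is the root or lies in $W$. Only frontier vertices are ever added to
$W$. So while $|W|<R$, the set $W$ contains no leaf. The frontier then has
$|W|+2\le H$ vertices, and their intervals partition $[N]$. At most $2R$ vertices
ever belong to the frontier during this time.

\begin{algorithm}[ht]
\caption{The Attack $\cA^{\cM}$}\label{alg:attack}
\textbf{Input:} Faces $F_1,\dots,F_n\in\cF$. Oracle access to a mechanism $\cM$
for $\cQ_n$.\\
\textbf{Parameters:} $R,H,T,k$ as in~\eqref{eq:params}.
\begin{enumerate}
\item Independently for $t=1,\dots,k$, draw $e_t\sim\cE$ and $s_t\sim\Share(e_t)$.
\item Let $x_j=(F_j,\min\Vis(F_j),s_1|_{F_j},\dots,s_k|_{F_j})$, or $x_j=\bot$ if
$\Vis(F_j)=\emptyset$. Start $\cM$ on $\db=(x_1,\dots,x_n)$. To \emph{ask cut $c$}
in round $t$ is to send $\cM$ the query $(s_1,\dots,s_{t-1},e_t(c+\frac12))$.
\item Set $W=\emptyset$, and $\score(u)=0$ for all $u\in U$.
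\item \textbf{For} $t=1,\dots,k$:
 \begin{enumerate}
 \item Draw $i_t\in[H]$ and $\xi_t\in\{-1,+1\}$ uniformly.
 \item \textbf{If} $|W|=R$ or $i_t>|\Phi(W)|$: ask cut $0$, set $Y_t=0$, and go to
 the next round.
 \item Let $u$ be the $i_t$th vertex of $\Phi(W)$ from the left. Ask cut $r_u$ if
 $\xi_t=+1$, and cut $l_u$ if $\xi_t=-1$. Let $a_t$ be the answer.
 \item Add $Y_t=\xi_ta_t$ to $\score(u)$. \textbf{If} $\score(u)>T$: add $u$ to $W$.
 \end{enumerate}
\item \textbf{Output} $W$.
\end{enumerate}
\end{algorithm}

\subsection{Privacy Analysis}

\begin{lemma}\label{lem:private}
If $\cM$ is $(\eps,\delta)$-differentially private, then so is $\cA^{\cM}$.
\end{lemma}

\begin{proof}
Fix all $e_t,s_t,i_t,\xi_t$, whose distribution does not depend on the input. The
record $x_j$ is then a function of $F_j$ alone, so adjacent inputs give adjacent
databases. Step~4 is a fixed analyst who never looks at the faces, and $W$ is a
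function of the transcript. The privacy inequality therefore holds for each
fixing, and hence on average.
\end{proof}

\subsection{Utility Analysis}

We run the attack on the hard chain and show that it confirms $R$ vertices, all
in $Z_n$. Throughout, $\cG_t$ denotes the $\sigma$-field generated by
\[
F,\qquad\text{the coins of }\cM,\qquad s_1|_{F_n},\dots,s_k|_{F_n},\qquad
(e_{t'},s_{t'},i_{t'},\xi_{t'})_{t'\le t}.
\]
Since $K(F_j)\subseteq K(F_n)$, the database is determined by $\cG_0$. The first
$t$ rounds are determined by $\cG_t$.

The first lemma says that the mechanism cannot distinguish the two ends of an
interval in which it sees nothing.

\begin{lemma}\label{lem:sound}
For every mechanism $\cM$, we have $W\subseteq Z_n$ with probability at least
$0.98$.
\end{lemma}

\begin{proof}
Condition on $F$, and let $L=\Vis(F_n)$. Call $u\in U$ \emph{dark} if
$u\notin Z_n$. No location below a dark vertex lies in $L$. So the points
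$l_u+\frac12$ and $r_u+\frac12$ have the same rank relative to $L$, and by
Lemma~\ref{lem:ope} the pairs
\[
\bigl(e_t|_L,\ e_t(l_u+\tfrac12)\bigr)\qquad\text{and}\qquad
\bigl(e_t|_L,\ e_t(r_u+\tfrac12)\bigr)
\]
are within total variation distance $\eta$. Let $\Delta_t(u)$ be the total
variation distance between the conditional laws of their second entries given
$e_t|_L$. Then $\Ex[\Delta_t(u)]\le\eta$. By Markov's inequality applied to the sum
over $t$ and dark $u$, with probability at least $0.99$,
\begin{equation}\label{eq:hidden}
\Delta_t(u)\le100k|U|\eta=1/k\qquad\text{for all $t$ and all dark $u$.}
\end{equation}
By the first part of Claim~\ref{clm:share}, this event is determined by $\cG_0$.
We condition on it.

The pair $(e_t,s_t)$ is independent of all the variables generating $\cG_{t-1}$
other than $s_t|_{F_n}$. By Claim~\ref{clm:share}, the law of $e_t$ given
$\cG_{t-1}$ is therefore its law given $e_t|_L$. Also, given $\cG_{t-1}$, the answer
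in round $t$ is a fixed $[0,1]$-valued function $g$ of the threshold that is sent.
So if $u$ is a dark frontier vertex and $|W|<R$, the conditional expectation of the
change in $\score(u)$ in round $t$ is
\[
\frac1{2H}\,\Ex\Bigl[g\bigl(e_t(r_u+\tfrac12)\bigr)-g\bigl(e_t(l_u+\tfrac12)\bigr)
\Bigm|\cG_{t-1}\Bigr]\le\frac{\Delta_t(u)}{2H}\le\frac1k .
\]

Number the vertices in the order in which they enter the frontier, breaking ties
from left to right, and fix $j\le2R$. Let $D_t$ be the change in round $t$ of the
score of the $j$th vertex, if that vertex has already entered and is dark. Let
$D_t=0$ otherwise. Then
\[
|D_t|\le1,\qquad\Ex[D_t\mid\cG_{t-1}]\le1/k,\qquad\Ex[D_t^2\mid\cG_{t-1}]\le1/H .
\]
Put $\theta=\frac1{10H}$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the process
\[
\exp\Bigl(\theta\sum_{t'\le t}D_{t'}-t\Bigl(\frac\theta k+\frac{\theta^2}H\Bigr)\Bigr)
\]
is a supermartingale. By Ville's inequality, the probability that
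$\sum_{t'\le t}D_{t'}>T$ for some $t\le k$ is at most
\[
\exp\bigl(-\theta T+\theta+k\theta^2/H\bigr)=\exp(-2\Lambda+\theta+\Lambda)
\le\frac e{600H}.
\]
A union bound over $j\le2R$ shows that some dark vertex is confirmed with
probability less than $0.01$. Adding the probability that~\eqref{eq:hidden} fails
completes the proof.
\end{proof}

The second lemma says that the answers have to rise somewhere, and that the
analyst keeps finding where.

\begin{lemma}\label{lem:complete}
If $\cM$ respects unanimity for $k$ adaptive queries from $\cQ_n$, then $|W|=R$
with probability at least $0.47$.
\end{lemma}

\begin{proof}
We describe three events that together force $|W|=R$.

The first is that $\Vis(F_1)\ne\emptyset$. Let $f_j$ be the probability that a tree
of depth $j$ has no root-to-leaf path whose non-root vertices are all born at time
$1$. Then $f_0=0$ and $f_{j+1}=(0.1+0.9f_j)^2$, so $f_j\le1/81$ for all $j$. Hence
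this event fails with probability at most $1/81$. When it holds, no record is
blank, and every record matches every query that is asked. The query for cut $c$
then accepts exactly the records with location at most $c$. In particular, cut $0$
has true answer $0$ and cut $N$ has true answer $1$.

The second event is that $\cM$ answers every unanimous query correctly. Once $F$
and the attack's coins are fixed, so are the database and the analyst. Hence this
event fails with probability at most $1/2$.

For the third, let $\tilde Y_t$ be the value that $Y_t$ would have if the answer in
round $t$ were replaced by $0$ when cut $0$ is asked, and by $1$ when cut $N$ is
asked. On the first two events, $\tilde Y_t=Y_t$ for all $t$. Call round $t$
\emph{active} if $|W|<R$ when it begins. In an active round the frontier intervals
partition $[N]$. So each of their endpoints other than $0$ and $N$ is asked with
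sign $+1$ and with sign $-1$, each with probability $\frac1{2H}$. The mechanism
receives the same query in both cases, and the two contributions cancel. Cut $0$
contributes nothing, and cut $N$ is asked, with sign $+1$, with probability
$\frac1{2H}$. Thus
\[
\Ex[\tilde Y_t\mid\cG_{t-1}]=\frac1{2H}\qquad\text{in every active round.}
\]
The sum of $\tilde Y_t-\frac1{2H}$ over the active rounds therefore has mean $0$ and
variance at most $k$. The third event is that this sum is at least $-10\sqrt k$. By
Chebyshev's inequality it fails with probability at most $0.01$.

Suppose that all three events hold and that $|W|<R$ at the end. Then all $k$ rounds
are active. Using $H>2500$,
\[
\sum_{t=1}^kY_t\ge\frac k{2H}-10\sqrt k=50\Lambda H^2-100\sqrt{\Lambda H^3}
\ge48\Lambda H^2 .
\]
But $\sum_tY_t$ is the sum of all the scores. At most $2R$ scores are nonzero, and
none exceeds $T+1$, so
\[
\sum_{t=1}^kY_t\le2H(T+1)\le42\Lambda H^2 .
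\]
This is a contradiction. Hence $|W|=R$ with probability at least
$1-\frac1{81}-\frac12-0.01>0.47$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\univ^*$ be the disjoint union of the $\univ_n$, and let $\cQ^*$ be the union of
the $\cQ_n$, with each query extended by $0$. A shattered set is accepted in full
by some query, so it lies in a single $\univ_n$. Queries from other parts give it
only the all-zero labeling, which $\cQ_n$ also gives by taking $\tau=0$. So $\cQ^*$
has VC dimension at most $5$ by Theorem~\ref{thm:dimension}.

Suppose that a $(1,\frac1{10n})$-differentially private mechanism $\cM$ with $n$
records respects unanimity for the number $k=O(n^9\log^4n)$ of adaptive queries
given by~\eqref{eq:params}. By Lemma~\ref{lem:private}, $\cA^{\cM}$ is
$(1,\frac1{10n})$-differentially private. By Lemmas~\ref{lem:sound}
and~\ref{lem:complete}, on the hard chain it outputs $R$ elements of $Z_n$ with
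probability at least $0.45$. This contradicts Lemma~\ref{lem:naming}.
\end{proof}

\begin{remark}
The theorem also limits private aggregation of classifiers, as
in~\cite{PAE17}. Regard each record as a classifier and each query as a point to
be labeled. These classifiers form a class of VC dimension at most
$63$~\cite{Ass83}. Consider an aggregator that is $(1,\frac1{10n})$-differentially
private with respect to its $n$ classifiers, and that returns their label whenever
they all agree. To label $k$ adaptively chosen points, it needs
$n=\tilde\Omega(k^{1/9})$.
\end{remark}

\section{Results for Online Queries}\label{sec:online}

To see that Theorem~\ref{thm:main} is caused by adaptivity, we give a mechanism for
fixed query sequences. It combines the random shrinking step of~\cite{Yan26} with
the release of stable values~\cite{DL09}.

Let $\cQ$ have VC dimension $d$, and let $d^*$ and $m$ be as in
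Theorem~\ref{thm:vc}. For $h\in\univ^m$ and nonempty $V\subseteq\univ^m$, define
\[
\err(h)=n\cdot\max_{Q\in\cQ}|Q(h)-Q(\db)|,\qquad\err(V)=\min_{h\in V}\err(h).
\]
Only finitely many values occur, so these extrema are attained. Both quantities
change by at most $1$ between adjacent databases. The mechanism keeps a set $V$ of
candidates. If the best candidates clearly agree on a query, it returns their
answer. Otherwise it commits to one of two good answers at random.

\begin{algorithm}[ht]
\caption{Online Query Release}\label{alg:online}
\textbf{Input:} A database $\db\in\univ^n$, parameters
$\eps,\delta\in(0,1]$ and $\alpha,\beta\in(0,1)$, and $k\in\mathbb N$.\\
\textbf{Parameters:}
\[
B=\Bigl\lceil d^*m\log_2(k+1)+\log_2\tfrac2\beta\Bigr\rceil,\quad
\eps_0=\frac\eps{2B},\quad\gamma=\min\Bigl\{\frac\delta3,\frac\beta2\Bigr\},\quad
\Gamma=\frac{32}{\eps_0}\ln\frac{3k(m+1)^2}\gamma .
\]
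Set $V=\univ^m$ and draw $\zeta\sim\Lap(4/\eps_0)$. \textbf{For} each query $Q_t$:
\begin{enumerate}
\item Let $V_a=\{h\in V:Q_t(h)=a\}$ and $A=\{a:V_a\ne\emptyset\}$. \textbf{If}
$|A|=1$: output its element and go to the next query.
\item Let $g$ be the difference between the second smallest and the smallest of
the numbers $\err(V_a)$, $a\in A$. Draw $\nu\sim\Lap(8/\eps_0)$.
\item \textbf{If} $g+\nu>\Gamma+\zeta$: output the least $a$ that minimizes
$\err(V_a)$.
\item \textbf{Else} \emph{update}: choose a pair of distinct $a,a'\in A$ with
probability proportional to
$\exp(-\frac{\eps_0}2\max\{\err(V_a),\err(V_{a'})\})$. Output one of the two, $a_t$,
chosen by a fair coin. Set $V=V_{a_t}$ and redraw $\zeta$.
\item \textbf{If} $B$ updates have been made: answer $0$ from now on.
\end{enumerate}
\end{algorithm}

Here $\Lap(b)$ has density $\frac1{2b}e^{-|y|/b}$. Call a run \emph{typical} if every
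Laplace draw has magnitude at most $\Gamma/4$, and every pair chosen in Step~4 has
$\max\{\err(V_a),\err(V_{a'})\}$ within $\Gamma/2$ of the least possible value. For
any analyst, a run fails to be typical with probability at most
\[
(2k+1)e^{-\eps_0\Gamma/32}+k(m+1)^2e^{-\eps_0\Gamma/4}\le\gamma .
\]
In a typical run, Step~3 gives an output only when $g>\Gamma/2>2$. An update occurs
only when $g\le3\Gamma/2$, and so it increases $\err(V)$ by at most $2\Gamma$.

\subsection{Privacy Analysis}

\begin{lemma}\label{lem:online-privacy}
Algorithm~\ref{alg:online} is $(\eps,\delta)$-differentially private.
\end{lemma}

\begin{proof}
Call the mechanism $\cM$. Fix an analyst and adjacent databases $\db,\db'$. Let $\cM'$
be the same as $\cM$, except that the output in Step~3 is computed from the fixed
database $\db$, whatever the input is. Then $\cM'$ accesses its input only through a
sequence of at most $2B$ subroutines. These are runs of AboveThreshold on the
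sensitivity-one values $-g/2$ \cite[Theorem~3.23]{DR14}, alternating with runs of
the exponential mechanism~\cite{MT07}. Each is $(\eps_0,0)$-differentially private,
so $\cM'$ is $(\eps,0)$-differentially private.

On input $\db$ the two mechanisms are identical. On input $\db'$, with the same coins,
they agree on every typical run, because $g>2$ implies that $\db$ and $\db'$ have the
same unique minimizer. So for every event $S$,
\[
\Pr[\cM(\db)\in S]\le e^\eps\Pr[\cM'(\db')\in S]
\le e^\eps\Pr[\cM(\db')\in S]+e^\eps\gamma ,
\]
and $e^\eps\gamma\le\delta$.
\end{proof}

\subsection{Utility Analysis}

\begin{lemma}\label{lem:online-utility}
If $n\ge4B\Gamma/\alpha$, then Algorithm~\ref{alg:online} is
$(\alpha,\beta)$-accurate for $k$ online queries.
\end{lemma}

\begin{proof}
Initially $\err(V)\le\alpha n/2$, by Theorem~\ref{thm:vc}. In a typical run,
$\err(V)\le\alpha n/2+2B\Gamma\le\alpha n$ at all times. Until Step~5 takes effect,
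each answer equals $Q_t(h)$ for some $h$ with $\err(h)\le\alpha n$, and so has error
at most $\alpha$.

It remains to bound the probability of making $B$ updates. Fix the sequence
$Q_1,\dots,Q_k$, and let $\pi(V)$ be the number of distinct vectors
$(Q_1(h),\dots,Q_k(h))$ with $h\in V$. Initially $\pi(V)\le(k+1)^{d^*m}$, by
Theorem~\ref{thm:vc}, and always $\pi(V)\ge1$. In an update,
$\pi(V_a)+\pi(V_{a'})\le\pi(V)$, and a fair coin chooses between the two sets. So if
$c$ counts the updates made so far, $2^c\pi(V)$ is a supermartingale. The
probability that $c$ reaches $B$ is therefore at most $(k+1)^{d^*m}/2^B\le\beta/2$.
The total failure probability is at most $\gamma+\beta/2\le\beta$.
\end{proof}

The potential $\pi(V)$ is defined in terms of future queries, and this is the only
place where we need them to be fixed.

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
For constant $d,\alpha,\beta$ and $\eps=1$, we have $B=O(\log k)$ and
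$\Gamma=O(\log k\cdot\log(k/\delta))$. By Lemmas~\ref{lem:online-privacy}
and~\ref{lem:online-utility}, $O(\log^2k\cdot\log(k/\delta))$ records suffice for $k$
online queries. With $\delta=\frac1{10n}$, this allows $k=2^{\Omega(n^{1/3})}$. The
bound for adaptive queries is Theorem~\ref{thm:main}.
\end{proof}

\section{Towards Tight Bounds and Smaller Universes}\label{sec:open}

Together with the mechanism that adds independent noise, Theorem~\ref{thm:main} shows
that the worst-case number of records needed for $k$ adaptive queries of constant VC
dimension is $k^{\Theta(1)}$. Our exponent comes from two cubic losses. The attack
spends about $R^3$ queries to confirm $R$ vertices, and about $n^3$ vertices must be
confirmed to violate privacy. We do not know the correct exponent, or whether it
depends on the VC dimension.

We also do not know how large the universe has to be. It cannot be small: the
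multiplicative weights IDC answers $\mathrm{poly}(n)$ adaptive queries unless
$\log|\univ|=\tilde\Omega(n^2)$. Our universe is far larger than this, because of both
Lemma~\ref{lem:faces} and Lemma~\ref{lem:ope}. A version of Theorem~\ref{thm:main} with
$\log|\univ|=\mathrm{poly}(n)$ would show that the polynomial dependence of IDC
mechanisms on $\log|\univ|$ is necessary even in constant VC dimension. Whether such a
class exists is the main question that our work leaves open.

\appendix

\section{Encodings That Reveal Only Order}\label{app:ramsey}

We use the following form of Ramsey's theorem. For all $q$ and $c$ there is a $P$ such
that, whenever the subsets of $\{0,\dots,P-1\}$ of size at most $q$ are colored with $c$
colors, there is a set of size $q$ on which the color of a subset depends only on its
size.

\begin{proof}[Proof of Lemma~\ref{lem:ope}]
Let $q=|S|$, and consider the following finite zero-sum game. The encoder picks a
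strictly increasing map $e:S\to\{0,\dots,P-1\}$. The tester picks sets $I,J\subseteq S$
of equal size and a family $\mathcal T$ of subsets of $\{0,\dots,P-1\}$. The tester's
payoff is
\[
\mathbf 1[e(I)\in\mathcal T]-\mathbf 1[e(J)\in\mathcal T].
\]
A mixed strategy for the encoder that holds the expected payoff to at most $\eta$ is
the distribution we want. By the minimax theorem, it is enough to answer each mixed
strategy of the tester with a single map $e$.

Fix such a strategy. For a set $A$, let $f_{I,J}(A)$ be the probability that the tester
picks the pair $(I,J)$ together with a family that contains $A$. Color each $A$ of size
at most $q$ by the vector
\[
\bigl(\lfloor4^qf_{I,J}(A)/\eta\rfloor\bigr)_{I,J}.
\]
The number of colors is bounded in terms of $q$ and $\eta$ alone. So for a $P$ that
depends only on $q$ and $\eta$, there is a set of size $q$ on which color depends only on
size. Let $e$ be the increasing map onto this set. Then $e(I)$ and $e(J)$ have the same
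color whenever $|I|=|J|$. There are at most $4^q$ pairs $(I,J)$, so the expected payoff is
\[
\sum_{I,J}\bigl(f_{I,J}(e(I))-f_{I,J}(e(J))\bigr)\le4^q\cdot\frac\eta{4^q}=\eta .
\qedhere
\]
\end{proof}

\end{document}
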